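\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Large deviations for the Ablowitz-Ladik lattice:\\ exponential accuracy, and all temperatures}
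\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lax matrix of the Ablowitz-Ladik lattice under a Generalized Gibbs ensemble. We compute the rate function of its empirical measure for every measurable potential $V$ with $e^{-V}\in L^p$, $p>1$. We then determine the partition function up to an exponentially small relative error, and deduce exact asymptotics for large deviation probabilities. For Lipschitz potentials, we show that suitably weighted action variables are independent and exponentially distributed, up to a density bounded uniformly in the size of the lattice and in the temperature. Finally, we prove large deviations principles when the temperature tends to zero or to infinity.
\end{abstract}

\section{Introduction}

This paper concerns the periodic defocusing Ablowitz-Ladik (AL) lattice
\[
i\dot\alpha_j=2\alpha_j-\rho_j^2(\alpha_{j-1}+\alpha_{j+1}),\qquad \rho_j=\sqrt{1-|\alpha_j|^2},\qquad \alpha_{j+N}=\alpha_j,
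\]
an integrable discretization of the cubic Schr\"odinger equation \cite{AL}. The period $N$ is even throughout, and each $\alpha_j$ lies in the open unit disc $\D$.

\paragraph{Conserved quantities.}
Let the block $\Xi_j=\left(\begin{smallmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{smallmatrix}\right)$ act on the coordinates $j,j+1$ modulo $N$. The periodic CMV matrix
\[
\cE=\Big(\bigoplus_{j\text{ odd}}\Xi_j\Big)\Big(\bigoplus_{j\text{ even}}\Xi_j\Big)
\]
is a Lax matrix for the lattice \cite{Ne,Si}. It is unitary with determinant one, and we write its eigenvalues as $e^{i\theta_j}$ with $\theta_j\in\T=\R/2\pi\mathbb Z$. The flow preserves
\[
\mu_N=\frac1N\sum_{j=1}^N\delta_{\theta_j},\qquad \ell_N=-\frac1N\sum_{j=1}^N\ln\rho_j^2 .
\]
Write $\Tr f=\sum_jf(\theta_j)$. The Generalized Gibbs ensemble with inverse temperature $\beta>0$ and potential $V$ is
\begin{equation}\label{eq:GGE}
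\di\PP_N^{V,\beta}=\frac{e^{-\Tr V}}{Z_N(V,\beta)}\prod_{j=1}^N\frac\beta\pi(1-|\alpha_j|^2)^{\beta-1}\di^2\alpha_j .
\end{equation}
With this normalization $Z_N(0,\beta)=1$.

For fixed $\beta$ and continuous $V$, Mazzuca and Memin \cite[Theorem 1.1]{MM1} proved a large deviations principle (LDP) for $\mu_N$ in the weak topology, with a rate function $J_\beta^V$ that has a unique zero. They obtain $J_\beta^V$ by subadditivity, which gives no formula for it. We compute it, enlarge the class of potentials, replace logarithmic asymptotics by exponentially accurate ones, and let $\beta$ depend on $N$.

Let $m$ be the uniform probability measure on $\T$. We identify an absolutely continuous measure with its density with respect to $m$, and write $\nu(f)=\int f\di\nu$. A Borel function $V:\T\to(-\infty,\infty]$ is \emph{admissible} if $w=e^{-V}$ is a nonzero element of $L^p(m)$ for some $p\in(1,2]$. Set
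\[
d(x,y)=|e^{ix}-e^{iy}|,\qquad T(x,y)=2\ln d(x,y),\qquad T\nu(x)=\int T(x,y)\di\nu(y).
\]
For $\nu\in\cP(\T)$ and a finite positive measure $\Gamma$, put
\[
H(\nu|\Gamma)=\int\ln\frac{\di\nu}{\di\Gamma}\,\di\nu,\qquad \cH(\nu|\Gamma)=H(\nu|\Gamma)+\Gamma(\T)-1,
\]
both being $+\infty$ unless $\nu\ll\Gamma$. For admissible $V$ there are a unique probability density $\mu_\beta^V$ and a unique number $F=F(V,\beta)$ such that
\begin{equation}\label{eq:TBA}
\mu_\beta^V=w\exp(\beta T\mu_\beta^V+F),
\end{equation}
see Lemma \ref{lem:eq}. For continuous $V$, this is the equilibrium measure of the Circular $\beta$ ensemble at high temperature \cite{HL}. We write $n=\beta\mu_\beta^V$.

The $\tau$-topology on $\cP(\T)$ is generated by the maps $\nu\mapsto\nu(f)$ with $f$ bounded and Borel. An LDP in this topology concerns weakly Borel sets, with their $\tau$-interiors and $\tau$-closures \cite[Section 6.2]{DZ}.

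\begin{theorem}\label{thm:LDP}
Let $\beta>0$ and let $V$ be admissible. Under $\PP_N^{V,\beta}$:
\begin{enumerate}[a.]
\item $(\mu_N,\ell_N)$ satisfies an LDP at speed $N$ in $(\cP(\T),\tau)\times[0,\infty)$, with the good convex rate function
\[
\cJ(\nu,\ell)=\begin{cases}\cH\big(\nu\,\big|\,(\ell+T\nu)\,n\big)&\text{if }\ell+T\nu\ge0\text{ on }\T,\\ +\infty&\text{otherwise.}\end{cases}
\]
In particular $J_\beta^V(\nu)=\min_\ell\cJ(\nu,\ell)$.
\item $\cJ$ has a unique zero $(\nu_*,\ell_*)$, and $\nu_*=\partial_\beta(\beta\mu_\beta^V)$ in $L^p(m)$.
\item $\mu_N(f)\to\nu_*(f)$ almost surely, for each bounded Borel function $f$.
\end{enumerate}
\end{theorem}

The restriction $p>1$ cannot be removed, since $Z_N$ may be infinite for all $N$ when $e^{-V}$ is only integrable (Remark \ref{rem:p1}).

For bounded real $f$, let $\Lambda(f)=F(V,\beta)-F(V-f,\beta)$. The next theorem says that the free energy has no finite-size correction at any order in $1/N$, however rough the potential is.

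\begin{theorem}\label{thm:sharp}
Let $\beta>0$ and let $V$ be admissible. There are $c,\delta>0$ with the following properties.
\begin{enumerate}[a.]
\item $Z_N(V,\beta)=e^{-NF(V,\beta)}\big(1+O(e^{-cN})\big)$.
\item $\Lambda$ extends analytically to complex Borel functions with $\|f\|_\infty\le\delta$, and uniformly in such $f$,
\[
\E_N^{V,\beta}\big[e^{\Tr f}\big]=e^{N\Lambda(f)}\big(1+O(e^{-cN})\big).
\]
\item Let $f$ be real, bounded and Borel, let $s>0$, and put $b=\partial_s\Lambda(sf)$, $\varsigma^2=\partial_s^2\Lambda(sf)$. Assume that no function $e^{i(kx+uf(x))}$ with $k\in\mathbb Z$, $u\in\R\setminus\{0\}$ is a.e.\ constant on $\{V<\infty\}$. Then $\varsigma>0$ and
\[
\PP_N^{V,\beta}\big(\mu_N(f)\ge b\big)\sim\frac{e^{-N(sb-\Lambda(sf))}}{s\varsigma\sqrt{2\pi N}} .
\]
\end{enumerate}
\end{theorem}

For instance, point a.\ gives the probability that the whole spectrum lies in a prescribed Borel set of positive measure.

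The constants in Theorem \ref{thm:sharp} depend on $\beta$. Those in our third result are absolute. Label the eigenvalues by the unique real numbers with
\begin{equation}\label{eq:label}
\theta_1<\dots<\theta_N<\theta_{N+1}:=\theta_1+2\pi,\qquad \theta_1+\dots+\theta_N=0,
\end{equation}
and let $I_j=(\theta_j,\theta_{j+1})$. Let $\gamma_N$ be the Lyapunov exponent of the periodic sequence $(\alpha_j)$, see \eqref{eq:Thouless}. We define a random measure and the \emph{weighted actions} by
\[
\di\Gamma_N=2\gamma_N\,n\,\di m,\qquad a_j=N\Gamma_N(I_j).
\]

\begin{theorem}\label{thm:actions}
For every even $N$, every $\beta>0$ and every Lipschitz $V:\T\to\R$,
\[
\big|\ln Z_N(V,\beta)+NF(V,\beta)\big|\le6\pi\Lip(V).
\]
The weighted actions determine $(\mu_N,\ell_N)$ almost surely. Their law under $\PP_N^{V,\beta}$ has a density between $e^{-12\pi\Lip(V)}$ and $e^{12\pi\Lip(V)}$ with respect to the law of $N$ independent standard exponential variables.
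\end{theorem}

\begin{theorem}\label{thm:regimes}
The following holds under $\PP_N^{V_N,\beta_N}$.
\begin{enumerate}[a.]
\item If $\beta_N\to0$ and $V_N=V$ is admissible, then $\mu_N$ satisfies an LDP at speed $N$ in the $\tau$-topology, with rate function $H(\,\cdot\,|\,w/m(w))$.
\item If $\beta_N\to\infty$ and $V_N/\beta_N$ converges uniformly to a continuous function $W$, then $\mu_N$ satisfies an LDP at speed $N\beta_N$ in the weak topology. The rate function is $\nu(W)-\inf_\T T\nu$ minus its minimum over $\nu$.
\item In case b., assume also that $\Lip(V_N)=o(N)$ and that $m$ is the only minimizer. Then $\Gamma_N$ satisfies an LDP at speed $N$ in the weak topology, with rate function $\Gamma\mapsto\cH(m|\Gamma)$.
\end{enumerate}
\end{theorem}

Point c.\ applies in particular to a fixed Lipschitz potential and any $\beta_N\to\infty$. Thus $\cJ$ interpolates between the entropy of Sanov's theorem and the reversed entropy of Szeg\H o's theorem, which is familiar from large deviations of spectral measures \cite{GNR}. We do not treat the Schur flow, the second model of \cite{MM1}.

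We turn to related work. For polynomial potentials, Grava and Mazzuca \cite{GM} and Spohn \cite{Sp} found the relation $\nu_*=\partial_\beta(\beta\mu_\beta^V)$ with transfer operators, and \cite{MM1} extended it to continuous potentials. Equation \eqref{eq:TBA} and the dressing operator $(1-Tn)^{-1}$ used below are part of the hydrodynamic description in \cite{Sp}. Transfer operators also give a central limit theorem and a Berry--Esseen bound for polynomial potentials and test functions \cite{MM2}. That method needs $\Tr V$ to be a finite-range function of $\alpha$.

For the Toda chain, Guionnet and Memin \cite{GuM} proved an LDP with an implicit rate function. The explicit one was predicted by Doyon \cite{Do} and by Spohn, and was recently established by Grava, Guionnet, Kozlowski and Little \cite{GGKL}. They integrate out the Dirichlet spectrum in separated variables, and they suggest that this should work for other hyperelliptic models. Their paper is the closest to ours. Theorem \ref{thm:LDP} contains the AL counterpart of their result, and Proposition \ref{prop:law} follows their strategy.

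Theorems \ref{thm:sharp} and \ref{thm:actions} need further arguments. For the first, we approximate the density by a Gaudin determinant and insert a coupling constant $t$. For small $t$ we expand over forests, an idea of Kostov, Serban and Vu \cite{KSV} (see also \cite{DHY}). A large deviations bound for complex $t$ then lets us continue the exponentially small error analytically to $t=1$. For the second, we put the weight $n$ into the classical action integrals \cite{FM} and show that they remain global coordinates.

Section \ref{sec:law} gives the joint law of the eigenvalues, and Section \ref{sec:rate} studies the rate function. Section \ref{sec:Z} contains the upper bound and the interpolation in $t$. Theorems \ref{thm:LDP} and \ref{thm:sharp} are proved in Section \ref{sec:main}, and Theorems \ref{thm:actions} and \ref{thm:regimes} in Section \ref{sec:all}. Three technical proofs are left to the appendix. Positive constants $c,C$ may change from line to line, and $N$ is large except in Proposition \ref{prop:law} and Theorem \ref{thm:actions}.

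\section{Joint law of the eigenvalues of the periodic CMV matrix}\label{sec:law}

\subsection{An exact formula}

Let $\cV$ be the $N$-dimensional space of real trigonometric polynomials of degree at most $N/2$ with no term $\sin(Nx/2)$. The $N$ complex zeros of an element of degree $N/2$ add up to $0$ modulo $2\pi$. For $\theta$ as in \eqref{eq:label} and $\ell>0$, set
\begin{equation}\label{eq:Delta}
\Delta(x)=2+e^{N\ell/2}e^{-iNx/2}\prod_k(e^{ix}-e^{i\theta_k})\in\cV,\qquad h=\sqrt{\frac{\Delta-2}{\Delta+2}}\ \one_{\{|\Delta|>2\}}.
\end{equation}
Let $c_k(x)=\cot\frac{x-\theta_k}2=\partial_xT(x,\theta_k)$. Let $\mathsf C(\xi)$ be the determinant whose $j$-th row consists of the functions $1,c_1-c_N,\dots,c_{N-1}-c_N$ evaluated at $\xi_j$.

Multiplied by $\Delta-2$, these functions form a basis of $\cV$. If $\xi\in\prod_jI_j$, then $0<\sum_j\xi_j<2\pi$, so no nonzero element of $\cV$ vanishes at every $\xi_j$. Hence $\mathsf C$ has a constant sign on $\prod_jI_j$. Define
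\begin{equation}\label{eq:D}
D(\theta,\ell)=\frac1{2\pi}\int_{\prod_jI_j}|\mathsf C(\xi)|\prod_jh(\xi_j)\,\di\xi ,
\end{equation}
and extend $D$ symmetrically in $\theta$. Let $m_N$ be the Haar probability measure on $\{\theta\in\T^N:\sum_j\theta_j=0\}$.

\begin{proposition}\label{prop:law}
Under $\PP_N^{0,\beta}$ and with the labelling \eqref{eq:label}, the law of $(\theta,\ell_N)$ is
\begin{equation}\label{eq:ordered}
N(2\pi)^{1-N}\beta^Ne^{-\beta N\ell}D(\theta,\ell)\,\di\theta_1\cdots\di\theta_{N-1}\,\di\ell .
\end{equation}
Consequently, if the eigenvalues are listed in random order, the image of $Z_N\PP_N^{V,\beta}$ is
\begin{equation}\label{eq:law}
\frac{\beta^N}{(N-1)!}\,e^{-\beta N\ell}D(\theta,\ell)\prod_jw(\theta_j)\,\di m_N(\theta)\,\di\ell .
\end{equation}
\end{proposition}

\begin{proof}
Write $\ell=\ell_N$ and $z=e^{ix}$. Let $A_j=\rho_j^{-1}\left(\begin{smallmatrix}z&-\bar\alpha_j\\-\alpha_jz&1\end{smallmatrix}\right)$, and let $(\varphi_k,\varphi_k^*)^\top=A_k\cdots A_1(1,1)^\top$ be the orthonormal polynomials and their reverses. Put $\psi(x)=z^{-N/2}\varphi_N(z)$. We use three known facts. The first two are the Floquet identity and the Christoffel--Darboux formula \cite[Sections 11.2 and 2.2]{Si}:
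\[
z^{-N/2}\Tr(A_N\cdots A_1)=\Delta(x),\qquad \sum_{k<N}|\varphi_k(z)|^2=2\,\mathrm{Im}(\bar\psi\psi').
\]
The third is that Verblunsky coefficients $(\alpha_1,\dots,\alpha_{N-1},e^{i\phi})$ correspond bijectively to probability measures $\sum_jq_j\delta_{\xi_j}$ with $N$ atoms, with the Jacobian \cite{KN}
\begin{equation}\label{eq:KN}
\di\phi\prod_{j<N}\frac{\di^2\alpha_j}{\rho_j^2}=2^{1-N}\,\di\xi\,\frac{\di q_1\cdots\di q_{N-1}}{q_1\cdots q_N}.
\end{equation}
Here the $\xi_j$ are the zeros of $z\varphi_{N-1}-e^{-i\phi}\varphi_{N-1}^*$, and $q_j^{-1}=\sum_{k<N}|\varphi_k(e^{i\xi_j})|^2$.

Write $1+\alpha_N=re^{i\chi}$ with $|\chi|<\pi/2$, and put $\phi=2\chi$, $s=\ln(\rho_N/r)$. Since $\rho_N^2=r(2\cos\chi-r)$, the pair $(\phi,s)$ ranges over $(-\pi,\pi)\times\R$, and
\[
\frac{\di^2\alpha_N}{\rho_N^2}=\frac r{2\cos\chi}\,\di\phi\,\di s .
\]
For this $\phi$, the $\xi_j$ are the zeros of $\varphi_N-\varphi_N^*$, and $\sum_j\xi_j\ne0$ in $\T$. We have $2\,\mathrm{Im}\,\psi=re^{N\ell/2}B$, where the trigonometric polynomial $B=2\sin(Nx/2+\chi)+\cdots$ is determined by $\xi$. Therefore
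\begin{equation}\label{eq:q}
q_j^{-1}=re^{N\ell/2}\psi(\xi_j)B'(\xi_j),\qquad re^{N\ell/2}=e^{-s}\prod_{k<N}\rho_k^{-1}.
\end{equation}
Put $p_j=\ln|\psi(\xi_j)|$. For fixed $\xi$, the last product is a function of $q$. So \eqref{eq:q} shows that $(q,s)\mapsto p$ is a bijection onto $\R^N$, with $\di p=\di s\,\di q_1\cdots\di q_{N-1}/\prod_jq_j$. Thus
\begin{equation}\label{eq:Liouville}
\prod_{j\le N}\frac{\di^2\alpha_j}{\rho_j^2}=2^{1-N}\frac r{2\cos\chi}\,\di\xi\,\di p .
\end{equation}

At $x=\xi_j$, the matrix $z^{-N/2}A_N\cdots A_1$ has determinant one and the real eigenvalue $\psi(\xi_j)$. By \eqref{eq:q},
\[
\Delta(\xi_j)=2\,\mathrm{sgn}(B'(\xi_j))\cosh p_j .
\]
These values determine $\Delta\in\cV$, so $\Delta$ is even in each $p_j$. For $A=2a\cos(Nx/2)+\cdots\in\cV$, the residue theorem applied to $A/B$ in a vertical period strip gives
\begin{equation}\label{eq:res}
\sum_jA(\xi_j)/B'(\xi_j)=2a\cos\chi .
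\end{equation}
Taking $A=\Delta$ and using $\sum_jq_j=1$, we find
\[
\frac r{2\cos\chi}=\frac{\sum_je^{-p_j}/|B'(\xi_j)|}{\sum_j2\cosh p_j/|B'(\xi_j)|}.
\]
The average of this ratio under $p\mapsto-p$ is $1/2$. Summing over the $2^N$ signs of $p$, we see that the image of \eqref{eq:Liouville} in the variables $(\xi,\Delta)$ is
\[
\di\xi\prod_j\frac{\di\Delta(\xi_j)}{\sqrt{\Delta(\xi_j)^2-4}}\quad\text{on the set}\quad\{\mathrm{sgn}(B'(\xi_j))\Delta(\xi_j)>2\text{ for all }j\}.
\]
The signs of $B'(\xi_j)$ alternate. By \eqref{eq:res}, this set is therefore exactly the set where $\Delta$ has the form \eqref{eq:Delta}, each $I_j$ contains one of the points, say $\xi_j$, and $|\Delta(\xi_j)|>2$. Finally, the Jacobian of $(\ell,\theta_1,\dots,\theta_{N-1})\mapsto(\Delta(\xi_j))_j$ is $N2^{-N}|\mathsf C(\xi)|\prod_j|\Delta(\xi_j)-2|$. Integrating in $\xi$ and multiplying by $(\beta/\pi)^Ne^{-\beta N\ell}$ gives \eqref{eq:ordered}.
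\end{proof}

\begin{remark}\label{rem:p1}
Let $w(x)=\sum_i2^{-i}w_0(x-x_i)$, where $w_0(x)=\one_{\{|x|<1/2\}}/(|x|\ln^2|x|)$ and $(x_i)$ enumerates the rational angles. Then $w\in L^1$. Choose $N$ distinct rational angles with sum zero. Near this configuration, $D$ is bounded below for $\ell$ in some interval of large numbers. Its $\varepsilon$-neighbourhood contributes at least $c\varepsilon^{N-1}(\varepsilon\ln^2\varepsilon)^{-N}$ to $Z_N$. Hence $Z_N=\infty$.
\end{remark}

\subsection{Comparison with the Gaudin determinant}

Let $d_j=\min_{k\ne j}d(\theta_j,\theta_k)$. The Gaudin matrix $G$ is defined by
\[
G_{jk}=-T(\theta_j,\theta_k)\quad(j\ne k),\qquad G_{jj}=N\ell+\sum_{k\ne j}T(\theta_j,\theta_k).
\]
The following estimates are proved in the appendix. Their constants are absolute.

\begin{proposition}\label{prop:Gaudin}
\begin{enumerate}[i.]
\item For all $(\theta,\ell)$,
\[
D\le\frac C{1+\ell}\prod_j\max\big\{G_{jj}+\ell+2,\ C\ell+C\ln(N/d_j)\big\}.
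\]
\item If $d_je^{G_{jj}/2}\ge M\ge N^7(1+\ell)$ for all $j$, then $\ell D=\big(1+O(N^6(1+\ell)/M)\big)\det G$.
\end{enumerate}
\end{proposition}

For $0<\eta\le1$, set $T_\eta=\max(T,-1/\eta)$ and
\[
\Psi_\eta(\nu,\ell)=\int\ln\max(\ell+T_\eta\nu,\eta)\,\di\nu,\qquad \Upsilon=N\prod_j(4/d_j)^{1/N}.
\]
The function $\Psi_\eta$ is weakly continuous. As $\eta\downarrow0$ it decreases to $\Psi(\nu,\ell)=\int\ln(\ell+T\nu)\di\nu$, where $\ln x=-\infty$ for $x\le0$.

We have $T\le\ln4$ and $G_{jj}/N\le\ell+T_\eta\mu_N(\theta_j)+1/(\eta N)$. Also $\max(x,y)\le\max(x,\eta)e^{y/\eta}$ for all $y\ge0$ and $\eta>0$. Point i.\ therefore gives
\begin{align}
D&\le\Upsilon^CN^N(\ell+2)^{N-1}&&\text{for all }\ell,\label{eq:crude}\\
D&\le\Upsilon^{C(\eta,A)}N^Ne^{N\Psi_\eta(\mu_N,\ell)}&&\text{for }\ell\le A.\label{eq:fine}
\end{align}

\section{Circular $\beta$ ensemble at high temperature, and the rate function}\label{sec:rate}

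The operator $T$ annihilates constants and multiplies the $k$-th Fourier coefficient by $-1/|k|$. It is thus negative semidefinite, and it is compact from $L^p(m)$ to $C(\T)$. We write $1-Tn$ for the operator $u\mapsto u-T(nu)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:eq}
Let $V$ be admissible.
\begin{enumerate}[i.]
\item Equation \eqref{eq:TBA} has a unique solution $(\mu_\beta^V,F)$, and $n\le Cw$.
\item The operator $u\mapsto T(nu)$ on $C(\T)$ has its spectrum in $(-\infty,0]$. There is a unique pair $(g_*,\ell_*)\in C(\T)\times\R$ such that $\nu_*:=ng_*$ has mass one and $g_*=\ell_*+T\nu_*$. Moreover $\ell_*>0$ and $g_0:=\min g_*>0$.
\item $\partial_\beta n=\nu_*$ in $L^p$. For real bounded $f$, the function $s\mapsto\Lambda(sf)$ is analytic. Its first two derivatives at $0$ are $\nu_*(f)$ and $\nu_*(y^2)$, where $y=(1-Tn)^{-1}(f-\nu_*(f))$.
\item If $V$ is Lipschitz, the potential $Tn$ of the measure $n$ satisfies $\Lip(Tn)\le\Lip(V)$.
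\end{enumerate}
\end{lemma}

Define
\[
\cF(\nu,\ell)=H(\nu|w)-\Psi(\nu,\ell)+\beta\ell-1-\ln\beta .
\]

\begin{lemma}\label{lem:rate}
We have $\cF=\cJ+F$. The function $\cJ$ is good and convex, and $(\nu_*,\ell_*)$ is its only zero.
\end{lemma}

\begin{proof}
Let $g=\ell+T\nu$. If $\cF(\nu,\ell)<\infty$, then $g>0$ $\nu$-a.e. By upper semicontinuity $g\ge0$ on the support of $\nu$, hence everywhere by the minimum principle \cite[Theorem 3.1.4]{Ra}. When $g\ge0$, the identity $\cF=\cJ+F$ follows from
\begin{equation}\label{eq:wn}
\beta w=ne^{-Tn-F}
\end{equation}
and $\nu(Tn)=m(ng)-\beta\ell$.

Convexity follows from the joint convexity of $\cH$. The level sets are compact because those of $H(\cdot|w)$ are $\tau$-compact, while $\Psi$ is upper semicontinuous and at most $\ln(\ell+2)$. Finally $\cJ\ge0$, with equality exactly when $\nu=ng$. In that case $\nu\in L^p$, so $g$ is continuous and Lemma \ref{lem:eq}.ii applies.
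\end{proof}

\section{Asymptotics of the partition function}\label{sec:Z}

\subsection{Large deviations upper bound}

For a probability density $\sigma\in L^p$, let
\[
\di Q_N^\sigma=\frac1{\sigma^{*N}(0)}\prod_j\sigma(\theta_j)\,\di m_N .
\]
This is the law of an independent sample conditioned to have sum zero. The properties we need are proved in the appendix.

\begin{lemma}\label{lem:Q}
We have $\sigma^{*N}(0)=1+O(e^{-cN})$, and the following holds under both $Q_N^\sigma$ and $\sigma^{\otimes N}$.
\begin{enumerate}[i.]
\item For small $r>0$, $\E\exp\big(r\sum_{k\ne j}|T(\theta_j,\theta_k)|\big)\le Ce^{CrN}$. Let $\varepsilon>0$ and let $A$ be a Borel kernel with $|A|\le C(1+|T|)$. Then the events
\[
\min_jd_j<e^{-\varepsilon N},\qquad\Big|\frac1N\sum_{k:\,\theta_k\ne x}A(x,\theta_k)-\int A(x,y)\di\sigma(y)\Big|>\varepsilon
\]
have probability $O(e^{-cN})$. This holds uniformly in deterministic $x$, and also for $x=\theta_j$.
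\item $\E\Upsilon^q\le N^{C(q)}$ for every $q>0$.
\item Let $I$ be a compact interval. Let $\Phi_\eta:\cP(\T)\times I\to[-\infty,\infty)$ be bounded above, $\tau$-upper semicontinuous, and decreasing to $\Phi$ as $\eta\downarrow0$. Suppose that $0\le X_N(\theta,s)\le\Upsilon^{C(\eta)}e^{N\Phi_\eta(\mu_N,s)}$ for each $\eta$ and all $N\ge N(\eta)$. Then
\[
\limsup\frac1N\ln\int_I\E X_N\,\di s\le\sup_{\nu,s}\{\Phi(\nu,s)-H(\nu|\sigma)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:upper}
For every measurable set $\mathcal C$, with closure $\bar{\mathcal C}$ in $(\cP(\T),\tau)\times[0,\infty)$,
\[
\limsup\frac1N\ln\Big(Z_N\PP_N^{V,\beta}\big((\mu_N,\ell_N)\in\mathcal C\big)\Big)\le-\inf_{\bar{\mathcal C}}\cF .
\]
\end{proposition}

\begin{proof}
Write \eqref{eq:law} in terms of $Q_N^\sigma$ with $\sigma=w/m(w)$. By \eqref{eq:crude} and Lemma \ref{lem:Q}.ii, $Z_N$ is finite, and the exponential rate of the region $\ell>A$ tends to $-\infty$ as $A\to\infty$. For $\ell\le A$, use \eqref{eq:fine}, Stirling's formula and Lemma \ref{lem:Q}.iii. Here $\Phi_\eta=\Psi_\eta-\beta\ell+1+\ln(\beta m(w))$ on $\bar{\mathcal C}$, and $\Phi_\eta=-\infty$ elsewhere.
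\end{proof}

\subsection{Interpolation in the coupling constant}

\begin{proposition}\label{prop:sharp}
Put $\mathcal Z_N(f)=e^{NF}Z_N\,\E_N^{V,\beta}[e^{\Tr f}]$.
\begin{enumerate}[i.]
\item For some $\delta>0$, $\Lambda$ extends analytically to $\|f\|_\infty\le\delta$, with $|\Lambda(f)|\le C\|f\|_\infty$, and $\mathcal Z_N(f)=e^{N\Lambda(f)}+O(e^{-cN})$ uniformly there.
\item Fix $\varepsilon>0$. Then $\mathcal Z_N(f)=O(e^{-cN})$, uniformly over the purely imaginary $f$ for which all Fourier coefficients of $e^f\nu_*$ have modulus at most $1-\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the integral operator with kernel $K(x,y)=T(x,y)/g_*(x)$ with respect to $\nu_*$. Then $K1=1-\ell_*/g_*$, and the transpose of $K$ is $K^*u=T(nu)$. Let $\mathsf K$ be the matrix with zero diagonal and $\mathsf K_{jk}=K(\theta_j,\theta_k)/N$. Put $\lambda=\ell/\ell_*$ and
\[
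v_j=\sum_k\mathsf K_{jk}-\lambda K1(\theta_j),\qquad \bar v=\mu_N(K^*1)-\lambda\nu_*(K1).
\]
For complex $t$, define
\[
R_t=e^{-Nt\bar v}\lambda^{-N}\det\big(\diag(\lambda+tv_j)-t\mathsf K\big).
\]
In this proof, $\E$ is the expectation under $Q_N^{\nu_*}\otimes\varpi_N$, where
\[
\di\varpi_N=\frac{N^N}{(N-1)!}\lambda^{N-1}e^{-N\lambda}\di\lambda .
\]
Note that $\lambda+v_j=G_{jj}/(Ng_*(\theta_j))$ and $\beta\ell_*=1-\nu_*(K1)$. From \eqref{eq:law} and \eqref{eq:wn} we get
\begin{equation}\label{eq:RN}
\mathcal Z_N(f)=\nu_*^{*N}(0)\,\E[\tilde Re^{\Tr f}],\qquad
\tilde R=\frac{e^{-N\bar v}\,\ell D}{\prod_jN\lambda g_*(\theta_j)},\qquad
R_1=\frac{e^{-N\bar v}\det G}{\prod_jN\lambda g_*(\theta_j)} .
\end{equation}
For $\nu\in\cP(\T)$, let $v[\nu]=T\nu/g_*-\lambda K1$. Let $\cA$ be the event that $|\lambda-1|\le1/8$ and, for all $j$,
\[
|v_j|\le1/8,\qquad d_j\ge e^{-Ng_0/4},\qquad v[\mu_N](2\pi j/N)\ge-1/9 .
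\]
By Lemma \ref{lem:Q}.i and Cram\'er's bound for $\lambda$, the event $\cA^c$ has probability $O(e^{-cN})$.

We work in the rectangle
\[
\Omega=\{t:\ t_0/4\le\mathrm{Re}\,t\le2,\ |\mathrm{Im}\,t|\le t_1\}.
\]
The small number $t_0$ is fixed in Steps 3 and 4, which do not use Steps 1 and 2. Then $t_1\le t_0/4$ is fixed in Step 1, and $\delta$ is fixed last. None of the constants gets worse when $\delta$ decreases.

\medskip\noindent\emph{Step 1: we have $\sup_{t\in\Omega}\E[\one_\cA|R_t|]\le e^{o(N)}$.}
On $\cA$ we have $|\lambda+tv_j|\ge1/2$. We also have $\sum_k|\mathsf K_{jk}|\le C$, because $K$ is bounded above and $v_j$ is bounded. Hence $\sum_{j,k}\mathsf K_{jk}^2\le C\ln\Upsilon$. With $s=\mathrm{Re}\,t$, Hadamard's inequality gives
\[
|R_t|\le\Upsilon^Ce^{-Ns\bar v}\lambda^{-N}\prod_j|\lambda+tv_j| .
\]
The logarithm of the right side is $CN$-Lipschitz in $t$. So it is enough to bound its expectation on $\cA$ for each fixed $t$.

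Define $v_\eta[\nu]$ like $v[\nu]$, with $T_\eta$ in place of $T$. For fixed $\eta$ these functions are equicontinuous. Thus on $\cA$, for large $N$, we have $v_\eta[\mu_N]\ge-1/8$ everywhere. Moreover $v_j\le v_\eta[\mu_N](\theta_j)+C/(\eta N)$. Since $|t|^2\le4s$, the function $v\mapsto|\lambda+tv|$ increases on $[-1/8,\infty)$. We can therefore apply Lemma \ref{lem:Q}.iii with
\[
\Phi_\eta(\nu,\lambda)=\int\ln|\lambda+tv_\eta[\nu]|\,\di\nu-\lambda-s\,\nu_*(v[\nu])+1
\]
on the closed set $\{\min v_\eta[\nu]\ge-1/8\}$, and $\Phi_\eta=-\infty$ off it. Note that $\nu_*(v[\nu])=\nu(K^*1)-\lambda\nu_*(K1)$ is continuous.

It remains to check that $\Phi(\nu,\lambda)\le H(\nu|\nu_*)$ when $\nu=\omega\nu_*$ and $v=v[\nu]\ge-1/8$. Then $v$ is bounded, and $\kappa=\lambda+sv$ takes values in $[1/2,C]$. Since $\ln|\lambda+tv|\le\ln\kappa+2t_1^2v^2$,
\begin{equation}\label{eq:Phi}
\Phi-H(\nu|\nu_*)\le-\cH_0+2t_1^2\nu(v^2),\qquad \cH_0:=\cH(\nu|\kappa\nu_*)\ge\nu_*\big((\sqrt\omega-\sqrt\kappa)^2\big).
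\end{equation}
By Cauchy--Schwarz, $\nu_*(|\omega-\kappa|)\le C\sqrt{\cH_0}$. Now $v=K(\omega-\lambda)$, that is,
\[
(1-sK)v=K(\omega-\kappa).
\]
Integrate this against $g_*v\,\nu_*$. Since $T$ is negative semidefinite and $K$ is bounded from $L^1(\nu_*)$ to $L^2(\nu_*)$, we obtain $\nu_*(v^2)\le C\cH_0$. As $\omega\le2\kappa+2(\sqrt\omega-\sqrt\kappa)^2$, also $\nu(v^2)\le C\cH_0$. So \eqref{eq:Phi} gives $\Phi\le H(\nu|\nu_*)$ if $t_1$ is small.

\medskip\noindent\emph{Step 2: in both cases, $\mathcal Z_N(f)=\E[\one_\cA R_1e^{\Tr f}]+O(e^{-cN})$.}
On $\cA$ we have $d_je^{G_{jj}/2}\ge e^{Ng_0/8}$. So $\tilde R=R_1(1+O(e^{-cN}))$ there, by Proposition \ref{prop:Gaudin}.ii. In view of Step 1 and $|e^{\Tr f}|\le e^{\delta N}$, we only need $\E[\one_{\cA^c}\tilde R]=O(e^{-cN})$.

At the point $(\nu_*,1)$ we have $\bar v=0$ and $\Psi_\eta\downarrow\nu_*(\ln g_*)$. Given $\varepsilon'>0$, \eqref{eq:fine} thus provides a weak neighbourhood $\mathcal N$ of $(\nu_*,1)$ on which $\tilde R\le\Upsilon^{C(\varepsilon')}e^{\varepsilon'N}$. For small $\varepsilon'$, the contribution of $\cA^c\cap\mathcal N$ is exponentially small by Cauchy--Schwarz. So is that of $\mathcal N^c$, by Proposition \ref{prop:upper} and Lemma \ref{lem:rate}.

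\medskip\noindent\emph{Step 3: removing $\cA$ and the conditioning, for $|t|\le t_0$.}
Let $\mathcal B=\{1/2\le\lambda\le2\}$. Expand $R_t$ completely into monomials in $\mathsf K_{jk}$, $K1(\theta_j)$ and $K^*1(\theta_j)$. A monomial carrying $t^k$ involves at most $2k$ of the points. On $\mathcal B$, the sum of the moduli of all the monomials is at most $\hat R_{|t|}$, where
\[
\hat R_r=\exp\Big(CrN+Cr\sum_{j,k}|\mathsf K_{jk}|\Big).
\]
Indeed, the permanent of a nonnegative matrix is at most the product of its row sums. By Jensen's inequality and Lemma \ref{lem:Q}.i, the mean of $\hat R_r$ is at most $Ce^{CrN}$ for small $r$, under both $Q_N^{\nu_*}$ and $\nu_*^{\otimes N}$.

For small $t_0$ this has two consequences. First, by Cauchy--Schwarz, $\one_\cA$ can be replaced by $\one_{\mathcal B}$ with an exponentially small error. Second, the monomials with $k>N/4$ add up to at most $2^{-N/4}\hat R_{2|t|}$, so their contribution is exponentially small under both measures.

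For each remaining monomial, integrate out $N/2$ points that it does not involve. Under $\nu_*^{\otimes N}$ this produces the factor $\nu_*(e^f)^{N/2}$. Under $Q_N^{\nu_*}$ it produces a value of the function $(e^f\nu_*)^{*N/2}/\nu_*^{*N}(0)$. In both cases of the proposition, the Fourier coefficients of $e^f\nu_*$ with nonzero index have modulus at most $1-c$. They are also bounded in $\ell^{p/(p-1)}$, by Hausdorff--Young. Hence $(e^f\nu_*)^{*N/2}=\nu_*(e^f)^{N/2}+O(e^{-cN})$ uniformly on $\T$.

In case ii.\ the main term is exponentially small too, so
\begin{equation}\label{eq:smallii}
\E[\one_\cA R_te^{\Tr f}]=O(e^{-cN}),\qquad|t|\le t_0 .
\end{equation}
In case i., writing $\E'$ for the expectation under $\nu_*^{\otimes N}\otimes\varpi_N$, we obtain
\begin{equation}\label{eq:smalli}
\E[\one_\cA R_te^{\Tr f}]=\E'[\one_{\mathcal B}R_te^{\Tr f}]+O(e^{-cN}),\qquad|t|\le t_0 .
\end{equation}

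\medskip\noindent\emph{Step 4: summing over forests, for $|t|\le t_0$ and $\|f\|_\infty\le\delta$.}
Let $r_t=1-tK1$ and $b_t=\nu_*(r_t)$. By the matrix-forest theorem \cite{Ch}, $N^N\det(\diag(\lambda+tv_j)-t\mathsf K)$ is a sum over the rooted forests on $\{1,\dots,N\}$. A root $j$ has weight $N\lambda r_t(\theta_j)$, and a vertex $j$ with parent $k$ has weight $tK(\theta_j,\theta_k)$.

Give each vertex the additional weight $e^{f-tK^*1}$. Let $Y_z(x)$ be the exponential generating function of the trees whose root is at $x$, without the root weight, all other vertices being integrated against $\nu_*$. There are $k^{k-1}$ rooted trees on $k$ vertices, and $\sup_y\int|K(x,y)|\di\nu_*(x)<\infty$. Integrating the leaves first, we see that for small $t_0$ the series converges absolutely for $|z|\le3$, and
\begin{equation}\label{eq:tree}
Y_z=z\exp\big(f+tK^*(Y_z-1)\big),\qquad Y_z=z\big(1+O(\delta+t_0)\big).
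\end{equation}
By contraction, $Y_z$ is the only solution of this equation bounded by $4$.

Let $P(z)=\nu_*(r_tY_z)$. We may assume $|P(z)-z|\le|z|/100$ and $|b_t-1|\le1/100$. The exponential formula gives
\[
\E'[\one_{\mathcal B}R_te^{\Tr f}]=N\int_{1/2}^2e^{-N\lambda b_t}\,[z^N]\big(e^{N\lambda P(z)}-1\big)\frac{\di\lambda}\lambda .
\]
Extending the integral to $(0,\infty)$ costs $O(e^{-cN})$. This follows from Cauchy's estimate on $|z|=2$ for $\lambda\le1/2$, and on $|z|=1/2$ for $\lambda\ge2$. By Frullani's formula, the full integral equals
\begin{equation}\label{eq:pole}
-N[z^N]\ln\big(1-P(z)/b_t\big)=[z^{N-1}]\frac{P'(z)}{b_t-P(z)}=z_t^{-N}+O(2^{-N}).
\end{equation}
Here $z_t$ is the zero of $b_t-P$ in $|z|\le2$, which is unique and simple by Rouch\'e's theorem.

\medskip\noindent\emph{Step 5: analytic continuation.}
Consider the following equations for $(\phi,\zeta)\in C(\T;\mathbb C)\times\mathbb C$:
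\[
\phi=\zeta+tK^*(e^{f+\phi}-1),\qquad\nu_*\big(r_t(e^{f+\phi}-1)\big)=0 .
\]
For $f=0$ they are solved by $(0,0)$, and the differential there is
\[
(\phi,\zeta)\mapsto\big((1-tK^*)\phi-\zeta,\ \nu_*((1-tK^*)\phi)\big).
\]
By Lemma \ref{lem:eq}.ii it is invertible for all $t$ in the compact set $\Omega$. The implicit function theorem gives a solution of size $O(\|f\|_\infty)$, analytic in $(t,f)$ for $t\in\Omega$ and $\|f\|_\infty\le\delta$.

If $|t|\le t_0$, then $e^{f+\phi}$ solves \eqref{eq:tree} with $z=e^\zeta$, so $z_t=e^{\zeta(t,f)}$. If $t=1$ and $f$ is real, then $ne^{f+\phi}/\beta$ solves \eqref{eq:TBA} for the potential $V-f$, with constant $F+\zeta$. So $-\zeta(1,f)$ is an analytic extension of $\Lambda(f)$.

The function
\[
t\mapsto\E[\one_\cA R_te^{\Tr f}]-e^{-N\zeta(t,f)}
\]
is analytic on $\Omega$, and is bounded there by $e^{C\delta N+o(N)}$ by Step 1. It is $O(e^{-cN})$ on the left side of $\Omega$, by \eqref{eq:smalli} and \eqref{eq:pole}. Let $\omega_0>0$ be the harmonic measure of that side seen from $1$. By the two-constants theorem \cite[Theorem 4.3.7]{Ra}, the modulus of the function at $t=1$ is at most $e^{-c\omega_0N+C\delta N+o(N)}$. With $\delta$ small, Step 2 now gives i. The same argument, with \eqref{eq:smallii} and nothing subtracted, gives ii.
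\end{proof}

\section{Proof of the main results at fixed temperature}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Points a.\ and b.\ follow from Proposition \ref{prop:sharp}.i, after decreasing $\delta$.

For c., let $S_N=\Tr f-Nb$ and let $\E_s$ be the expectation for the potential $V-sf$. By a.,
\[
\PP_N^{V,\beta}(S_N\ge0)\sim e^{-N(sb-\Lambda(sf))}\,\E_s\big[e^{-sS_N}\one_{\{S_N\ge0\}}\big].
\]
The function $f$ is not a.e.\ constant on $\{V<\infty\}$, so $\varsigma>0$ by Lemma \ref{lem:eq}.iii applied to $V-sf$. By b., there is $u_0>0$ such that
\[
\E_se^{iuS_N}=e^{-N\varsigma^2u^2/2+O(N|u|^3)}(1+o(1)),\qquad|u|\le u_0 .
\]
On every compact subset of $\R\setminus\{0\}$, this characteristic function is exponentially small by Proposition \ref{prop:sharp}.ii. The hypothesis there holds by the assumption on $f$, continuity in $u$, and the Riemann--Lebesgue lemma.

We finish in the classical way \cite{BR,CS}. Fourier inversion gives $\varsigma\sqrt{2\pi N}\,\E_s\varphi(S_N)\to\int\varphi$ for continuous integrable $\varphi$ with compactly supported Fourier transform. The function $e^{-sx}\one_{\{x\ge0\}}$ lies between two such functions whose integrals are arbitrarily close to $1/s$.
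\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The upper bound follows from Proposition \ref{prop:upper} and Theorem \ref{thm:sharp}.a. Point b.\ is contained in Lemmas \ref{lem:eq} and \ref{lem:rate}, and c.\ follows by Borel--Cantelli. It remains to prove the lower bound near a point $(\nu,\ell)$ with $\cF(\nu,\ell)<\infty$.

Let $A_k=\{1/k\le\nu/w\le k\}$, and set
\begin{equation}\label{eq:trunc}
\nu_k=\frac{\one_{A_k}\nu}{\nu(A_k)},\qquad\ell_k=\frac{\ell+2\nu(A_k^c)+1/k}{\nu(A_k)} .
\end{equation}
Since $T\le2$ and $\ell+T\nu\ge0$, we have $\ell_k+T\nu_k\ge\ell+T\nu+1/k$. Hence $(\nu_k,\ell_k)\to(\nu,\ell)$, and $\limsup\cF(\nu_k,\ell_k)\le\cF(\nu,\ell)$ by dominated convergence. So we may assume that $\ln(\nu/w)$ is bounded on $\{\nu>0\}$, and that $g=\ell+T\nu$ is continuous and positive.

Put $n'=\nu/g$, $\beta'=m(n')$ and $w'=e^{-V'}=n'e^{-Tn'}/\beta'$. Then $V'$ is admissible, $F(V',\beta')=0$, and $(\nu,\ell)$ is the zero of the corresponding functional $\cF'$. Thus $Z_N(V',\beta')\to1$, and $\PP_N^{V',\beta'}$ concentrates on every neighbourhood of $(\nu,\ell)$. Moreover
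\[
Z_N(V,\beta)\PP_N^{V,\beta}\ge e^{NL(\mu_N,\ell_N)}Z_N(V',\beta')\PP_N^{V',\beta'},
\]
where
\[
L(\tilde\nu,\tilde\ell)=\ln\frac\beta{\beta'}+(\beta'-\beta)\tilde\ell+\int_{\{w'>0\}}\ln\frac w{w'}\,\di\tilde\nu .
\]
The function $L$ is $\tau$-continuous, and $L(\nu,\ell)=\cF'(\nu,\ell)-\cF(\nu,\ell)=-\cF(\nu,\ell)$. This is the lower bound.
\end{proof}

\section{All temperatures}\label{sec:all}

\subsection{Weighted action variables}

Let $\mathcal U$ be the open set of pairs $(\theta,\ell)$, with $\theta$ as in \eqref{eq:label}, for which $\sup_{I_j}|\Delta|>2$ for all $j$. It is the set where $D>0$. For such a pair, $\{|\Delta|\le2\}$ consists of $N$ disjoint arcs, called bands. Each band has one $\theta_j$ as an endpoint and contains one root of $\Delta=2\cos\phi$, for every $\phi$.

Let $\omega_N$ be the average over $\phi\in\T$ of the empirical measure of these roots. Integrating $\ln|\Delta-2\cos\phi|$ in $\phi$ gives the Thouless formula
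\begin{equation}\label{eq:Thouless}
\gamma_N:=\frac1N\,\mathrm{arccosh}\max\big(1,|\Delta|/2\big)=\frac12(\ell+T\omega_N).
\end{equation}
The bands have total length at most $2\pi$, so
\begin{equation}\label{eq:W1}
N|\omega_N(f)-\mu_N(f)|\le2\pi\Lip(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:actions}]
Let $n$ be any positive continuous function for the moment, and consider the map $a:\mathcal U\to(0,\infty)^N$. The band edges are simple zeros of $\Delta^2-4$, and $\gamma_N$ vanishes there like a square root. So $a$ is $C^1$, and in the coordinates $(\ell,\theta_1,\dots,\theta_{N-1})$,
\[
\partial_\ell a_j=N\int_{I_j}hn\,\di m,\qquad\partial_{\theta_k}a_j=-\int_{I_j}(c_k-c_N)hn\,\di m .
\]
The absolute value of its Jacobian is therefore
\begin{equation}\label{eq:Jac}
N(2\pi)^{1-N}D(\theta,\ell)\,\Big\langle\prod_jn(\xi_j)\Big\rangle>0,
\end{equation}
where $\langle\cdot\rangle$ is the average with respect to the normalized integrand of \eqref{eq:D}.

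The map $a$ is proper. Indeed, by \eqref{eq:Thouless}, $\sum_ja_j$ lies between $N\ell\min n$ and $N\ell\max n$. Also, each $a_j$ extends continuously to the closure of $\mathcal U$, and a point of the closure where all $a_j$ are positive belongs to $\mathcal U$.

A proper local diffeomorphism into $(0,\infty)^N$ is a covering. Since the target is simply connected, each component of $\mathcal U$ is mapped diffeomorphically onto it. To count the components, take $n\equiv\beta$. Then $\sum_ja_j=\beta N\ell$, so by \eqref{eq:Jac} the measure \eqref{eq:ordered} is the pull-back of $e^{-\sum_ja_j}\di a$. Each component thus has probability one, and $\mathcal U$ is connected. Hence $a$ is a diffeomorphism for every $n$.

Now take $n=\beta\mu_\beta^V$. By \eqref{eq:Thouless}, $\sum_ja_j=\beta N\ell+N\omega_N(Tn)$. Combining \eqref{eq:ordered}, \eqref{eq:wn} and \eqref{eq:Jac}, we find that the image of $e^{NF}Z_N\PP_N^{V,\beta}$ has density
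\[
\frac{\prod_jn(\theta_j)}{\langle\prod_jn(\xi_j)\rangle}\exp\big(N\omega_N(Tn)-N\mu_N(Tn)\big)
\]
with respect to $e^{-\sum_ja_j}\di a$. By Lemma \ref{lem:eq}.iv, $\Lip(Tn)\le\Lip(V)$ and $\Lip(\ln n)\le2\Lip(V)$. Since $\sum_j|\xi_j-\theta_j|\le2\pi$ and \eqref{eq:W1} holds, this density lies between $e^{-6\pi\Lip(V)}$ and $e^{6\pi\Lip(V)}$. Integrating it gives the bound on $Z_N$, and normalizing it gives the last assertion.
\end{proof}

\subsection{High and low temperature}

\begin{proof}[Proof of Theorem \ref{thm:regimes}]
\emph{a.} By \eqref{eq:crude}, the $\theta$-marginal of \eqref{eq:law} is at most $\Upsilon^Ce^{2\beta_NN}\prod_jw(\theta_j)\di m_N$. Lemma \ref{lem:Q}.iii gives the upper bound for $Z_N\PP_N^{V,\beta_N}$, with rate $H(\cdot|w)$.

For the lower bound near $\nu$, the truncation \eqref{eq:trunc} lets us assume that $\ln(\nu/w)$ is bounded on $\{\nu>0\}$. With $\lambda=\beta_N\ell$, the measure \eqref{eq:law} is at least
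\[
\nu^{*N}(0)\,\frac{\ell D}{(N\ell)^N}\,e^{-N\mu_N(\ln(\nu/w))}\,\di Q_N^\nu\,\di\varpi_N(\lambda).
\]
By Lemma \ref{lem:Q}.i, the following event has probability tending to one under $Q_N^\nu\otimes\varpi_N$: $\mu_N$ lies in a given neighbourhood of $\nu$, $\lambda\ge1/2$, and for all $j$ we have $d_j\ge e^{-N}$ and $\sum_{k\ne j}|T(\theta_j,\theta_k)|\le CN$.

On this event $\ell\ge1/(2\beta_N)\to\infty$, and $G\ge N(\ell-2C)$ by Gershgorin's theorem. Proposition \ref{prop:Gaudin}.ii gives $\ell D\ge e^{-o(N)}(N\ell)^N$. This proves the lower bound with rate $H(\cdot|w)$. It remains to divide by $Z_N=m(w)^Ne^{o(N)}$.

\emph{b.} By Varadhan's lemma it is enough to treat $V_N=0$. Then
\[
\di\PP_N^{0,\beta_N}=\beta_N^Ne^{-(\beta_N-1)N\ell_N}\di\PP_N^{0,1},\qquad\beta_N^N=e^{o(N\beta_N)}.
\]
The function $\ell_0(\nu)=-\inf_\T T\nu$ is weakly lower semicontinuous. Since $\gamma_N\ge0$, \eqref{eq:Thouless} gives $\ell_N\ge\ell_0(\omega_N)$. Together with \eqref{eq:W1} and the weak compactness of $\cP(\T)$, this proves the upper bound.

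Conversely, suppose that $\ell_0(\nu)<\infty$. Mollifying $\nu$ does not increase $\ell_0$, so we may assume that $\nu$ has a smooth density. For $V=0$ and $\beta=1$ we then have $\cJ(\nu,\ell_0(\nu)+\varepsilon)<\infty$ for each $\varepsilon>0$. By Theorem \ref{thm:LDP}, every neighbourhood of this point has $\PP_N^{0,1}$-probability at least $e^{-CN}$. The lower bound follows.

\emph{c.} Let $x_j=2\pi j/N-\pi$. If $\mu_N$ is weakly close to $m$, then $\max_j|\theta_j-x_j|$ is small, by \eqref{eq:label}. So by b., for each $\varepsilon>0$ the event $\max_j|\theta_j-x_j|>\varepsilon$ has superexponentially small probability at speed $N$. By Theorem \ref{thm:actions}, the total mass of $\Gamma_N$ is exponentially tight. Hence $\Gamma_N$ is exponentially equivalent to $N^{-1}\sum_ja_j\delta_{x_j}$.

By the same theorem, the $a_j$ may be replaced by independent standard exponential variables at the cost of a factor $e^{o(N)}$. For these, $N^{-1}\sum_ja_j\delta_{x_j}$ satisfies the LDP with good rate function $\cH(m|\cdot)$. This is the LDP for the gamma process of Lynch and Sethuraman \cite{LS}.
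\end{proof}

\appendix
\section{Technical Results}

\subsection*{Proof of Proposition \ref{prop:Gaudin}}

Let $S=|\Delta-2|=e^{N\ell/2}\prod_kd(\cdot,\theta_k)$. On each arc $I_j$, the function $h$ equals either $(1+4/S)^{-1/2}$ or $(1-4/S)^{-1/2}\one_{\{S>4\}}$. In both cases, viewing $h$ as a function of $S$, we have for $X\ge8$
\begin{equation}\label{eq:hS}
\int_0^X|h-1|\,\di S\le C\ln X,\qquad\int_0^Xh\,\frac{\di S}S=\ln X+O(1/X).
\end{equation}
The product formula gives $-(\ln S)''=\sum_kd(\cdot,\theta_k)^{-2}$. It also gives
\begin{equation}\label{eq:local}
\frac{S(x)}{e^{G_{jj}/2}|x-\theta_j|},\ \frac{|S'(x)|}{e^{G_{jj}/2}}\in[1/2,2]\qquad\text{for }0<|x-\theta_j|\le\frac{d_j}{10N}.
\end{equation}

Fix $M\ge N^7(1+\ell)$. Call an index $j$ good if $d_je^{G_{jj}/2}\ge M$, and call an arc good if both its endpoints are good. Put $\varepsilon_j=\min(e^{-G_{jj}/2},d_j/M)$, and let $\hat G$ be $G$ with its diagonal replaced by $2\ln(1/\varepsilon_j)$. Let $\hat h=h$ on good arcs. On any other arc $I_j$, let $\hat h$ be the indicator function of $\hat I_j=[\theta_j+\varepsilon_j,\theta_{j+1}-\varepsilon_{j+1}]$. Define $\hat D$ by \eqref{eq:D} with $\hat h$ in place of $h$.

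\medskip\noindent\emph{Step 1: $D\le C^b\hat D$, where $b$ is the number of bad indices.}
At most $2b$ arcs are bad, and we replace $h$ by $\hat h$ on one of them at a time. Fix $\xi_i\in I_i$ for $i\ne j$, and let $\phi(x)$ be the value of $|\mathsf C|$ at $\xi_j=x$. We must show that $\int_{I_j}h\phi\le C\int_{\hat I_j}\phi$.

As a function of $x$, $(\Delta-2)\mathsf C$ belongs to $\cV$ and vanishes at the $\xi_i$. Hence
\[
\phi(x)=\mathrm{const}\cdot d(x,\xi^*)\,\frac{\prod_{i\ne j}d(x,\xi_i)}{\prod_kd(x,\theta_k)},\qquad\xi^*=-\sum_{i\ne j}\xi_i\notin I_j .
\]
Let $\delta(x)$ be the distance from $x$ to the ends of $I_j$. By interlacing, the logarithmic derivative of the fraction is an alternating sum of a monotone sequence of cotangents. So $|(\ln\phi)'|\le C/\delta(x)$.

Divide $\hat I_j$ into intervals $J$ on which $\delta(x)$ is comparable to $|J|$. On each $J$, $\phi$ varies by a bounded factor, so it suffices there to show $\int_Jh\le C|J|$. This is clear for the first form of $h$. For the second, $u=\ln(S/4)$ satisfies $-u''\ge c|J|^{-2}$. If $x_1,x_2$ are the endpoints of the interval $J\cap\{u>0\}$, then $u\ge c(x-x_1)(x_2-x)/|J|^2$ between them. Since $h\le1+u^{-1/2}$ there, the claim follows.

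Next let $x\in(\theta_j,\theta_j+\varepsilon_j)$. By \eqref{eq:local}, $h\le C\sqrt{(x-\theta_j)/\varepsilon_j}$. The logarithmic derivative of $(x-\theta_j)\phi(x)$ is at least $-CN/d_j$, because the zeros of $\phi$ just to the left of $\theta_j$ contribute positively. Hence $(x-\theta_j)\phi(x)\le C\varepsilon_j\phi(\theta_j+\varepsilon_j)$, and
\[
\int_{\theta_j}^{\theta_j+\varepsilon_j}h\phi\le C\varepsilon_j\phi(\theta_j+\varepsilon_j)\le C\int_{\theta_j+\varepsilon_j}^{\theta_j+2\varepsilon_j}\phi .
\]
The other end of $I_j$ is symmetric.

\medskip\noindent\emph{Step 2: with $\vartheta=N^3(1+\ell)/M$, for all $j,k$,}
\begin{equation}\label{eq:rows}
\int_{I_j}\hat h\,\di x=|I_j|+O(\vartheta),\qquad\int_{I_j}\hat hc_k\,\di x=\hat G_{jk}-\hat G_{j+1,k}+O(\vartheta).
\end{equation}
On a bad arc, this follows by direct integration, since $\varepsilon_j\le d_j/M$.

Let $I_j$ be good, with midpoint $x_0$. On $(\theta_j,\theta_j+d_j/10N)$, \eqref{eq:hS} and \eqref{eq:local} give $\int|h-1|\le Cd_jN(1+\ell)/M$, while $|c_k|\le C/d_j$ for $k\ne j$. On the rest of $(\theta_j,x_0)$, the concavity of $\ln S$ and \eqref{eq:local} at both endpoints give $S\ge M/20N$, so $|h-1|\le CN/M$. Also $\int_{\theta_j}^{x_0}|c_k|\le C\ln(4/d_j)\le CN(1+\ell)$ for $k\ne j$, because $j$ is good. Therefore $\int_{\theta_j}^{x_0}|h-1|=O(\vartheta)$ and
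\[
\int_{\theta_j}^{x_0}hc_k=T(x_0,\theta_k)+G_{jk}+O(\vartheta/N),\qquad k\ne j .
\]
Since $\sum_kc_k=2S'/S$, \eqref{eq:hS} gives
\[
\sum_k\int_{\theta_j}^{x_0}hc_k=N\ell+\sum_kT(x_0,\theta_k)+O(N/M).
\]
Subtracting, we get the previous formula for $k=j$ as well, with error $O(\vartheta)$. Adding the analogous formulas on $(x_0,\theta_{j+1})$ gives \eqref{eq:rows}.

\medskip\noindent\emph{Step 3: the determinant.}
Take the uniform probability measures on the disjoint circles in $\mathbb C$ with centres $e^{i\theta_j}$ and radii $e\cdot\varepsilon_j$. The kernel $1-2\ln|z-z'|$ is positive definite on the disc of radius $e^{1/2}$ \cite[Theorem 1.16]{La}. The Gram matrix of these measures is $\hat G+\one\one^\top-2I$. Hence
\begin{equation}\label{eq:pos}
G':=\hat G+\one\one^\top\ge2I .
\end{equation}

Since $\mathsf C$ has a constant sign, $2\pi\hat D$ is the absolute value of the determinant of the integrated rows. By \eqref{eq:rows}, that matrix is an entrywise $O(\vartheta)$ perturbation of the matrix of the map
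\[
\mathsf M:(s,q)\mapsto\big(s|I_j|+(\hat Gq)_j-(\hat Gq)_{j+1}\big)_j,\qquad\sum_kq_k=0,
\]
in the coordinates $s,q_1,\dots,q_{N-1}$. Adding all rows to the last one and using the Cauchy--Binet formula, we find $|\det\mathsf M|=2\pi\,\one^\top\adj(\hat G)\one$. This quantity does not change when a multiple of $\one\one^\top$ is added to $\hat G$.

Suppose $\|\mathsf M(s,q)\|_\infty\le1$. Summing the coordinates gives $2\pi|s|\le N$, so the entries of $\hat Gq$ differ by at most $2N$. By \eqref{eq:pos}, $\|q\|_2^2\le q^\top\hat Gq\le2N\|q\|_1$, whence $\|q\|_1\le2N^2$. Thus $\mathsf M^{-1}$ has norm $O(N^2)$ from $\ell^\infty$ to $\ell^1$. The perturbation therefore multiplies the determinant by $(1+O(N^2\vartheta))^N$, and
\[
\hat D=\big(1+O(N^3\vartheta)\big)\,\one^\top\adj(\hat G)\one .
\]

If all indices are good, then $\hat D=D$ and $\hat G=G$. Since $G\one=N\ell\one$, we have $\one^\top\adj(G)\one=\ell^{-1}\det G$, which proves ii. For i., take $M=N^7(1+\ell)$. By \eqref{eq:pos} and Hadamard's inequality,
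\[
(1+\ell)\,\one^\top\adj(G')\one\le\det\big(G'+(1+\ell)\one\one^\top\big)\le\prod_j(\hat G_{jj}+\ell+2).
\]
For good $j$ we have $\hat G_{jj}=G_{jj}$. For bad $j$ we have $\hat G_{jj}=2\ln(M/d_j)\le C\ell+C\ln(N/d_j)$. The factor $C^b$ of Step 1 is absorbed by the bad indices. \qed

\subsection*{Proof of Lemma \ref{lem:eq}}

\emph{i.} For a probability measure $\mu$ we have $T\mu\le2$. By Jensen's inequality, $m(we^{\beta T\mu})\ge m(w)e^{\beta\mu(Tw)/m(w)}\ge c$. So $\mu\mapsto we^{\beta T\mu}/m(we^{\beta T\mu})$ takes its values in the closed convex subset of $L^p$ formed by the probability densities $\mu\le Cw$. It is continuous and compact on this set, and Schauder's theorem gives a fixed point. For two solutions,
\[
0\le\int_{\{w>0\}}(\mu-\mu')\ln\frac\mu{\mu'}\,\di m=\beta\int(\mu-\mu')\,T(\mu-\mu')\,\di m\le0,
\]
so they coincide.

\emph{ii.} The operator is compact. If $T(nu)=\zeta u$ with $\zeta u\ne0$, then $nu\ne0$ and $\zeta\,m(n|u|^2)=m(n\bar u\,T(nu))\le0$. So $\zeta<0$.

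For positivity we use the Dirichlet form on real functions in $H^{1/2}(\T)$,
\[
\mathcal D(y,y')=\sum_k|k|\hat y_k\overline{\hat y'_k}=\iint\frac{(y(x)-y(x'))(y'(x)-y'(x'))}{d(x,x')^2}\,\di m(x)\di m(x').
\]
It satisfies $\mathcal D(y,y_+)\ge\mathcal D(y_+,y_+)$. For $\varphi\in L^p$ we have $T\varphi\in C(\T)\cap H^{1/2}$, and for $y\in C(\T)\cap H^{1/2}$,
\begin{equation}\label{eq:Dir}
\mathcal D(T\varphi,y)=m(\varphi)m(y)-m(\varphi y).
\end{equation}

Let $u=(1-Tn)^{-1}1$. Then $c_0:=m(nu)=m(nu^2)+\mathcal D(u,u)>0$, and $\mathcal D(u,y)+m(nuy)=c_0m(y)$. Choose $A$ so large that $v=\frac12+T(n\one_{\{n>A\}})$ takes values in $[1/4,3/4]$. By \eqref{eq:Dir}, $\mathcal D(v,y)+m(nvy)\le(A+\beta)m(y)$ for $y\ge0$. Taking $y=(c_0v/(A+\beta)-u)_+$, we get $\mathcal D(y,y)+m(ny^2)\le0$. So $y=0$ and $\min u>0$. The unique pair is $(g_*,\ell_*)=(u/c_0,1/c_0)$.

\emph{iii.} For the potential $V-sf$, write $n=we^{sf+\phi}$ and $\zeta=F(V-sf,\beta)+\ln\beta$. Then \eqref{eq:TBA} reads
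\[
\phi=\zeta+T(we^{sf+\phi}),\qquad m(we^{sf+\phi})=\beta .
\]
The differential in $(\phi,\zeta)\in C(\T)\times\R$ is invertible, because $1-Tn$ is invertible and $c_0\ne0$. So the solution is analytic in $(s,\beta)$. Differentiating in $\beta$ at $s=0$ gives $\partial_\beta\phi=g_*$, that is, $\partial_\beta n=\nu_*$.

Differentiating in $s$ at $s=0$ shows that $y=f+\partial_s\phi$ satisfies $(1-Tn)y=f+\partial_s\zeta$ and $m(ny)=0$. By symmetry of $T$, $\nu_*((1-Tn)y)=\ell_*m(ny)=0$. Hence $\partial_s\zeta=-\nu_*(f)$. The second derivatives solve the same system with $y^2$ in place of $f$, so $\partial_s^2\zeta=-\nu_*(y^2)$.

\emph{iv.} Let $\tilde n$ be the translate of $n$ by $s$, and let $y=(Tn-T\tilde n-|s|\Lip(V))_+$. By \eqref{eq:TBA}, $n>\tilde n$ wherever $y>0$. By \eqref{eq:Dir}, $0\le\mathcal D(y,y)\le-m((n-\tilde n)y)$. Hence $y=0$. \qed

\subsection*{Proof of Lemma \ref{lem:Q}}

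By Hausdorff--Young, $\hat\sigma\in\ell^{p/(p-1)}$, and $\sup_{k\ne0}|\hat\sigma_k|<1$. So there is $k_0$ such that $\sigma^{*k}=1+O(e^{-ck})$ uniformly for $k\ge k_0$. Under $Q_N^\sigma$, the first $N-k$ points have density $\sigma^{*k}(-\theta_1-\dots-\theta_{N-k})/\sigma^{*N}(0)$ with respect to the product measure. Thus any family of at most $N-k_0$ points has a density bounded by $C$. Also, by H\"older's inequality,
\begin{equation}\label{eq:moment}
\sup_x\int d(x,y)^{-r_0}\,\di\sigma(y)<\infty\quad\text{for some }r_0>0 .
\end{equation}

\emph{i.} For independent points, these are Markov's and Cram\'er's bounds, applied conditionally on $\theta_j$ and using \eqref{eq:moment}. For $Q_N^\sigma$, split each sum into two halves and use the bounded density, together with Cauchy--Schwarz for the exponential moment.

\emph{ii.} Suppose first that the points are independent, and let $d_j'=\min_{k<j}d(\theta_j,\theta_k)$. Associate with $j$ the larger of $j$ and the index of its nearest neighbour. Each index is obtained at most three times, so
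\[
\prod_j(4/d_j)\le\prod_{j\ge2}(4/d_j')^3 .
\]
By \eqref{eq:moment} and Jensen's inequality, the conditional mean of $(4/d_j')^{3q/N}$ given the earlier points is at most $(CN)^{3q/(r_0N)}$. Multiplying these bounds gives the claim.

For $Q_N^\sigma$, split the indices into three blocks of nearly equal size. Each point and its nearest neighbour lie in a union of two blocks. So $\prod_j(4/d_j)$ is at most the product of the corresponding quantities for the three unions. H\"older's inequality and the bounded density conclude.

\emph{iii.} Sanov's upper bound in the $\tau$-topology \cite[Theorem 6.2.10]{DZ} holds for the first $N-k_0$ points, whose density is bounded. Their empirical measure is within $2k_0/N$ of $\mu_N$ in total variation. If a closed set misses a level set of $H(\cdot|\sigma)$, which is compact, then it is at positive total variation distance from some cylindrical neighbourhood of that level set. So the upper bound holds for $\mu_N$ as well.

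After subtracting a constant, we may assume $\Phi_\eta\le0$. For fixed $\eta$, Varadhan's upper bound \cite[Lemma 4.3.6]{DZ} on $\cP(\T)\times I$ bounds the exponential rate of $\int_I\E[X_N\Upsilon^{-C(\eta)}]\di s$ by $\sup(\Phi_\eta-H)$. The factor $\Upsilon^{C(\eta)}$ is restored by ii.\ and H\"older's inequality with an exponent tending to one. Finally, the functions $\Phi_\eta-H$ have compact superlevel sets and decrease as $\eta\downarrow0$. Their suprema therefore decrease to $\sup(\Phi-H)$. \qed

\end{document}
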